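\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\eqd}{\overset{d}{=}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Comparing partition functions by conditioning]{Comparing partition
functions by conditioning the weight of one path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
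Junk showed that two partition functions in a space-time random environment
admit a martingale coupling if one of the underlying walks is the other plus an
independent perturbation. We shorten his proof by obtaining both partition
functions as conditional expectations of the weight of one random path. The
coupling is still his. The argument needs no group structure, so it also
replaces the separate and much longer proof of his majorization criterion on
trees. Finally, we show that for finitely supported steps on the lattice the
convolution hypothesis is necessary if the comparison is to hold in every
shift-invariant environment.
\end{abstract}

\maketitle

\section{A motivating example}\label{sec:intro}

Consider the random walk among disasters studied in \cite{shiga}. The disasters
form a Poisson process $\omega$ of unit intensity on $\R_+\times\Z^d$, and a
walker dies when its graph meets one of them. Let $Z^\kappa_t(\omega)$ be the
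probability, given $\omega$, that a simple random walk of jump rate $\kappa$ is
alive at time $t$.

To compare two rates $\kappa_1\le\kappa_2$, run one walker of rate $\kappa_2$ and
write its path as $X+Y$, with independent walks of rates $\kappa_1$ and
$\kappa_2-\kappa_1$. Ask two observers for the probability that it survives. One
of them is shown only $\omega$ and answers $Z^{\kappa_2}_t(\omega)$. The other is
also shown $Y$. In the frame that moves with $Y$ she faces a walk of rate
$\kappa_1$ among disasters that are again Poisson, so her answer has the law of
$Z^{\kappa_1}_t$. The two are predicting the same event, and one knows more than
the other. Their answers therefore form a martingale.

The existence of such a martingale coupling, for a general class of models, is
the main theorem of Junk \cite[Theorem 3.1]{junk}. (Statement numbers refer to
the arXiv preprint.) He writes down the coupling as a pair of integrals and then
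verifies the martingale identity by a computation. Fukushima and Junk
\cite[Section 2]{fj} sketch a direct proof of the resulting concave ordering by
Jensen's inequality; to pass from that ordering back to a coupling one needs
Strassen's theorem \cite{strassen}. For polymers on trees,
\cite[Theorem 5.5]{junk} characterizes the ordering by majorization. That proof
is of another kind. It changes the step distribution one vertex at a time and
compares vectors indexed by permutations, using results from \cite{moa} on linear
maps that preserve majorization.

Here both theorems are proved by the argument with two observers. The gain is of
different size in the two cases. For the main theorem it is modest: the original
proof is already short, and we arrive at the same coupling, so we do not claim a
new mechanism. What we remove is the need to guess the coupling and to compute
the martingale identity. For trees the gain is substantial, since the whole
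vertex-by-vertex comparison disappears and an explicit coupling comes out.

The idea of shifting the environment along $Y$ is Junk's. Comparing two averages
by conditioning a single variable is a classical device, familiar from the
reverse martingale of sample means. On trees we also use a lemma of Rado
\cite{rado}, whose proof is included. For a walk of one step, the comparison on
trees is the inequality of Marshall and Proschan \cite{mp} for weighted sums of
exchangeable variables.

Section~\ref{sec:setup} fixes the setting and Section~\ref{sec:main} proves the
main theorem. Section~\ref{sec:appl} returns to the example and then treats
trees. Section~\ref{sec:outlook} examines whether the convolution hypothesis can
be relaxed.

\section{Notation}\label{sec:setup}

Let $(\Omega,\mathcal F,\P)$ be a probability space of environments, $\Sigma$ a
measurable space of paths and $\Gamma$ a measurable space of perturbations. We
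are given a measurable map $\Sigma\times\Gamma\to\Sigma$, written
$(x,y)\mapsto x+y$, and for each $y\in\Gamma$ a measurable map
$\theta^y\colon\Omega\to\Omega$. No algebraic property of ``$+$'' is assumed. The
set of probability measures on a space is denoted by $\M(\cdot)$.

\begin{definition}
A jointly measurable weight $F\colon\Omega\times\Sigma\to\R_+$ is
\textbf{consistent} if
\[
F(\omega,x+y)=F(\theta^y\omega,x)\qquad\text{for all }\omega,x,y.
\]
The \textbf{partition function} of $P\in\M(\Sigma)$ is then
$Z(\omega)\coloneqq\int F(\omega,x)\,P(\dd x)$.
\end{definition}

\begin{assumption}[Shift invariance]\label{ass:shift}
Each $\theta^y$ preserves $\P$.
\end{assumption}

\begin{definition}
For $P\in\M(\Sigma)$ and $Q\in\M(\Gamma)$, let $P*Q$ be the image of $P\otimes Q$
under ``$+$''. The relation $P^2\preceq_*P^1$ means that $P^2=P^1*Q$ for some $Q$.
\end{definition}

\begin{example}
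For the walk among disasters, $\Sigma=\Gamma$ is the space of c\`adl\`ag paths in
$\Z^d$ with pointwise addition, and $F(\omega,x)$ is the indicator that $x$ is
alive at time $t$. The shift $\theta^y$ moves a disaster from $(s,i)$ to
$(s,i-y_s)$. The path $x+y$ meets the old disaster exactly when $x$ meets the new
one, so $F$ is consistent. The move preserves the intensity measure, so
Assumption~\ref{ass:shift} holds.
\end{example}

\begin{remark}\label{rem:junk}
The setting of \cite{junk} is the case where $\Sigma=\Gamma$ consists of paths in
a possibly non-commutative group, the shifts are bijections, and
$\E[F(\omega,0)]<\infty$. (Measurability of the addition is implicit there in the
definition of $P*Q$.) In that case
$\E[F(\omega,x)]=\E[F(\theta^x\omega,0)]=\E[F(\omega,0)]$ for every $x$, so every
partition function is integrable.
\end{remark}

Conditional expectations of non-negative variables are taken with values in
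$[0,\infty]$. Besides the tower property we use the standard form of Tonelli's
theorem: if $U,V$ are independent and $g\ge0$ is measurable, then
\begin{equation}\label{eq:out}
\E[g(U,V)\mid U]=h(U),\qquad\text{where }h(u)\coloneqq\E[g(u,V)].
\end{equation}

\section{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $F$ be consistent and let Assumption~\ref{ass:shift} hold. If
$P^2\preceq_*P^1$, then the partition functions $Z^1,Z^2$ of $P^1,P^2$ have copies
$\widehat Z^1\eqd Z^1$ and $\widehat Z^2\eqd Z^2$ on one probability space with
\[
\E\big[\widehat Z^1\bigm|\widehat Z^2\big]=\widehat Z^2
\qquad\text{almost surely.}
\]
\end{theorem}

\begin{proof}
Take $\omega\sim\P$, $X\sim P^1$ and $Y$ independent with $X+Y\sim P^2$, and let
$W\coloneqq F(\omega,X+Y)=F(\theta^Y\omega,X)$. By \eqref{eq:out},
\begin{equation}\label{eq:two}
\widehat Z^1\coloneqq\E[W\mid\omega,Y]=Z^1(\theta^Y\omega),\qquad
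\widehat Z^2\coloneqq\E[W\mid\omega]=Z^2(\omega).
\end{equation}
Given any value of $Y$, the first variable has the law of $Z^1$ by
Assumption~\ref{ass:shift}. Since
$\sigma(\widehat Z^2)\subseteq\sigma(\omega)\subseteq\sigma(\omega,Y)$, the tower
property gives the claim.
\end{proof}

By Remark~\ref{rem:junk}, this contains \cite[Theorem 3.1]{junk} in full. The map
$(\omega,y)\mapsto\theta^y\omega$ need not be jointly measurable, because the
proof only uses the function $Z^1(\theta^y\omega)=\int F(\omega,x+y)P^1(\dd x)$,
which is.

The concave ordering follows as in \cite{junk}.

\begin{corollary}\label{cor:cv}
If in addition $\E[Z^1]<\infty$, then $Z^1\preceq_{cv}Z^2$. That is,
$\E[f(Z^1)]\le\E[f(Z^2)]$ for every concave $f\colon\R_+\to[-\infty,\infty)$.
\end{corollary}

\begin{proof}
The variables have the same finite mean and $f$ lies below an affine function, so
both expectations exist in $[-\infty,\infty)$. Take expectations in Jensen's
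inequality $\E[f(\widehat Z^1)\mid\widehat Z^2]\le f(\widehat Z^2)$.
\end{proof}

For the converse statements below, one test function is enough. Taking
$f(z)=-(z-c)^+$ shows that
\begin{equation}\label{eq:sup}
Z^1\preceq_{cv}Z^2\ \text{ and }\ Z^1\le c\text{ a.s.}
\quad\implies\quad Z^2\le c\text{ a.s.}
\end{equation}

\section{Applications}\label{sec:appl}

\subsection{A range of jump rates}

In the example there may be any number of observers. Run a simple random walk $S$
of rate $L$, independent of $\omega$, and attach to its jumps independent uniform
labels in $(0,L]$. For $\kappa\in[0,L]$, let $\mathcal H_\kappa$ be generated by
$\omega$ and by the times, directions and labels of the jumps with label greater
than $\kappa$. The other jumps form a walk of rate $\kappa$ independent of
$\mathcal H_\kappa$. As in \eqref{eq:two}, it follows that
\[
M_\kappa\coloneqq\E[F(\omega,S)\mid\mathcal H_\kappa]\eqd Z^\kappa_t .
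\]
The $\sigma$-fields $\mathcal H_\kappa$ decrease in $\kappa$. Hence one reverse
martingale $(M_\kappa)_{\kappa\in[0,L]}$ couples all these survival probabilities.

\subsection{Polymers on trees}\label{sec:trees}

Let $A\coloneqq\{1,\dots,K\}$. We identify the $K$-ary tree $V$ with the set of
finite words over $A$, the root being the empty word. Fix $t\ge1$ and put
$\Omega\coloneqq[-1,\infty)^V$, $\Sigma\coloneqq A^t$ and
\[
F_t(\omega,x)\coloneqq\prod_{s=1}^t\big(1+\omega(x_1\cdots x_s)\big).
\]
For $p\in\M(A)$, let $Z^p_t$ be the partition function of $p^{\otimes t}$. Call
$\P$ \textbf{admissible} if it is invariant under the automorphisms of the rooted
tree and $\E[F_t(\omega,x)]<\infty$ for one, and hence every, $x$.

Write $m_k(p)\coloneqq\max\{p(B)\colon B\subseteq A,\ |B|=k\}$. The majorization
order $p\preceq_Mq$ is defined by $m_k(p)\le m_k(q)$ for $k=1,\dots,K$. The
equivalence of (i) and (iii) below is \cite[Theorem 5.5]{junk}.

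\begin{theorem}\label{thm:trees}
For $p,q\in\M(A)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $p\preceq_Mq$.
\item[(ii)] For every admissible $\P$ there is a coupling
$(\widehat Z^q,\widehat Z^p)$ of $Z^q_t$ and $Z^p_t$ with
$\E[\widehat Z^q\mid\widehat Z^p]=\widehat Z^p$.
\item[(iii)] For every admissible $\P$ we have $Z^q_t\preceq_{cv}Z^p_t$.
\end{enumerate}
\end{theorem}

The point is that majorization is itself a relation of the form $\preceq_*$, with
permutations as perturbations.

\begin{lemma}[Rado \cite{rado}]\label{lem:rado}
If $p\preceq_Mq$, there is a law $\mu$ on the permutations of $A$ such that
$\pi(a)\sim p$ for independent $\pi\sim\mu$ and $a\sim q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
(i)$\Rightarrow$(ii). Let $\Gamma$ be the set of $t$-tuples of permutations of
$A$. For $y\in\Gamma$, let $g_y$ be the automorphism of $V$ that applies $y_s$ to
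the $s$-th letter of a word for each $s\le t$ and leaves later letters unchanged.
Set $x+y\coloneqq g_y(x)$ and $\theta^y\omega\coloneqq\omega\circ g_y$. Then $F_t$
is consistent and Assumption~\ref{ass:shift} holds. Lemma~\ref{lem:rado} gives
$p^{\otimes t}=q^{\otimes t}*\mu^{\otimes t}$, so Theorem~\ref{thm:main} applies.

(ii)$\Rightarrow$(iii). This is Jensen's inequality, as in
Corollary~\ref{cor:cv}.

(iii)$\Rightarrow$(i). Choose a uniformly random set $B$ of $k$ children of the
root. Let $\omega$ equal $-1$ at the other children and $0$ at all remaining
vertices. This environment is admissible, and $Z^q_t=q(B)\le m_k(q)$. By
\eqref{eq:sup}, $p(B)=Z^p_t\le m_k(q)$ for every value of $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rado}]
We must show that $p$ lies in the convex hull of the rearrangements of $q$. If it
does not, some $\xi\in\R^A$ satisfies $\langle p,\xi\rangle>\langle q',\xi\rangle$
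for all rearrangements $q'$. Label $A$ so that $\xi_1\ge\dots\ge\xi_K$, and let
$q'$ be the decreasing rearrangement. Summation by parts gives the contradiction
\[
\langle q'-p,\xi\rangle
=\sum_{k=1}^{K-1}(\xi_k-\xi_{k+1})\big(m_k(q)-p(\{1,\dots,k\})\big)\ge0.
\qedhere
\]
\end{proof}

\section{Outlook}\label{sec:outlook}

On the tree, the symmetries of the environment permute the possible steps
arbitrarily. On the lattice the shifts only translate them, and the criterion
changes accordingly.

Let $\Omega\coloneqq[-1,\infty)^{\N\times\Z^d}$, let $\Sigma=\Gamma$ be the set of
paths $\N\to\Z^d$ with pointwise addition, fix $t\ge1$, and put
\[
(\theta^y\omega)(s,i)\coloneqq\omega(s,i+y_s),\qquad
F_t(\omega,x)\coloneqq\prod_{s=1}^t\big(1+\omega(s,x_s)\big).
\]
This weight is consistent. Now call $\P$ admissible if it satisfies
Assumption~\ref{ass:shift} and $\E[F_t(\omega,0)]<\infty$. Let $P^p$ be the law of
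the walk from the origin with step distribution $p$, and $Z^p_t$ its partition
function. Section 5.2 of \cite{junk} asks for which finitely supported $p,q$ the
comparison holds in every admissible environment.

\begin{proposition}\label{prop:converse}
Let $p,q\in\M(\Z^d)$ have finite support. Then $Z^q_t\preceq_{cv}Z^p_t$ for all
admissible $\P$ if and only if $p=q*r$ for some $r\in\M(\Z^d)$.
\end{proposition}

This is an analogue of Boll's convolution criterion for comparing translation
experiments; see \cite{torgersen}.

\begin{proof}
If $p=q*r$, then $P^p=P^q*P^r$ and Corollary~\ref{cor:cv} applies.

Suppose that there is no such $r$. Let $D$ be the support of $p$, and for
$j\in\Z^d$ let $q_j\in\R^D$ be the restriction of $q(\cdot-j)$ to $D$. The set
$J\coloneqq\{j\colon q_j\ne0\}$ is finite, so
\[
C\coloneqq\operatorname{conv}\{q_j\colon j\in\Z^d\}-\R_+^D
\]
is closed and convex. It does not contain $p$, since an inequality $p\le q*r$
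between probability measures is an equality. Hence there is $\xi\in\R^D$ with
\[
\langle p,\xi\rangle>c\coloneqq\sup_{v\in C}\langle v,\xi\rangle,
\]
and $\xi\ge0$ because $c$ is finite. Extend $\xi$ by zero to $\Z^d$. Choose an
integer $N$ larger than the diameter of $J$, let $U$ be uniform on
$\{0,\dots,N-1\}^d$, and define
\[
1+\omega(1,i)\coloneqq\sum_{n\in\Z^d}\xi(i+U+Nn),\qquad
\omega(s,\cdot)\coloneqq0\quad\text{for }s\ne1.
\]
This environment is bounded and shift-invariant. We have
$Z^q_t=\sum_n\langle q_{U+Nn},\xi\rangle\le c$, because at most one term is
non-zero. On the event $\{U=0\}$, however, $Z^p_t\ge\langle p,\xi\rangle>c$. By
\eqref{eq:sup} the comparison fails.
\end{proof}

Conjecture 5.2 of the preprint \cite{junk} proposes that, for symmetric unimodal
steps on $\Z$, majorization is sufficient in every admissible environment. In
this generality it is false.

\begin{example}
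Let $q$ be uniform on $\{-1,0,1\}$ and $p$ uniform on $\{-2,\dots,2\}$, so that
$p\preceq_Mq$. At time $1$, let $\omega=-1$ outside a uniformly chosen residue
class modulo $3$, and let $\omega=0$ everywhere else. Then $Z^q_t=1/3$ surely,
while $Z^p_t=2/5$ with probability $2/3$. By \eqref{eq:sup}, the relation
$Z^q_t\preceq_{cv}Z^p_t$ does not hold.
\end{example}

The environments used in this section are periodic in space. They do not decide
whether majorization of symmetric unimodal steps is sufficient when the
environment is i.i.d.

\end{document}
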